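\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ff}{\mathbf f}
\newcommand{\fA}{{}_{\A}\mathbf f}
\newcommand{\fR}{{}_{R}\mathbf f}
\newcommand{\fRd}{{}_{R}\mathbf f^{\diamond}}
\newcommand{\fK}{{}_{K}\mathbf f}
\newcommand{\fKd}{{}_{K}\mathbf f^{\diamond}}
\newcommand{\UR}{{}_{R}\dot{\mathbf U}}
\newcommand{\URd}{{}_{R}\dot{\mathbf U}^{\diamond}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\kf}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
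\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Frobenius--Lusztig homomorphisms at all roots of 1]
{Frobenius--Lusztig homomorphisms for quantum covering groups at all roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig's quantum Frobenius homomorphism and its splitting, and their analogues for quantum covering groups due to Chung, Sale and Wang, were constructed under restrictions on the Dynkin diagram and on the root of $1$. We show that they exist for every super Cartan datum, bar-consistent or not, and every root of $1$. At $\pi=1$ this proves Lusztig's conjecture that no restriction is needed, for all symmetrizable Kac--Moody types. In the same generality we describe the Frobenius kernel and prove tensor product theorems for the half algebra and for simple modules.
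\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\fR$ be the divided power form of half a quantum group, with $q$ specialized to a root of $1$. Write $\ell$ for the order of $q^2$ and $\ell_i$ for the order of $q_i^2$. Lusztig \cite{Lu90}, \cite[Chapter 35]{Lu94} compared $\fR$ with a quasi-classical algebra $\fRd$, with generators $\vartheta_i^{(n)}$, by means of two algebra homomorphisms
\begin{equation}\label{eq:main}
\begin{aligned}
\Fr&:\fR\longrightarrow\fRd, &\qquad \theta_i^{(n)}&\mapsto
\begin{cases}\vartheta_i^{(n/\ell_i)}&\text{if }\ell_i\mid n,\\ 0&\text{otherwise},\end{cases}\\
\Fr'&:\fRd\longrightarrow\fR, &\qquad \vartheta_i^{(n)}&\mapsto\theta_i^{(n\ell_i)}.
\end{aligned}
\end{equation}
He also proved that $\fR\cong\fRd\otimes\kf$ over the cyclotomic field, where $\kf$ is the subalgebra generated by the $\theta_j$ with $\ell_j\ge2$.

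The quantum covering groups of \cite{CHW1} carry a second parameter $\pi$, with $\pi^2=1$, and contain both the quantum groups ($\pi=1$) and the anisotropic quantum supergroups ($\pi=-1$). Chung, Sale and Wang \cite[Theorems 4.1, 4.5, 4.7, 4.8]{CSW} extended Lusztig's results to them.

\subsection{}\label{ss:hyp}
Both \cite{Lu94} and \cite{CSW} assume that
\begin{enumerate}
\item[(a)] $\ell_i\ge 1-a_{ij}$ whenever $i\ne j$ and $\ell_j\ge2$;
\item[(b)] the Dynkin diagram has no odd cycles.
\end{enumerate}
Here $(a_{ij})$ is the Cartan matrix. In \cite{CSW} it is further assumed that
\begin{enumerate}
\item[(c)] the datum is bar-consistent.
\end{enumerate}
Lusztig expressed the hope that (a) and (b) are unnecessary for \eqref{eq:main}; see \cite[35.5.2]{Lu94} and \cite[\S2]{McG1}. This is recorded as a conjecture in the recent paper \cite{Ro26}.

The following was known for $\pi=1$. In finite type the restrictions can be removed, by work of Lusztig and Kaneda (see \cite[\S3]{McG2}), and Lentner \cite{Le14} determined the kernels. For an arbitrary Cartan datum, McGerty \cite{McG1} constructed $\Fr$ by Hall algebras when $\ell$ is prime to all the integers $i\cdot i/2$. The map $\Fr'$ was known to exist if (b) holds or $\ell$ is odd; see \cite[\S3]{McG2}. These results leave out, for instance, $\Fr$ in type $B_n^{(1)}$ with $\ell=2$ and in type $G_2^{(1)}$ with $\ell=3$. On the super side, Frobenius maps for finite root systems have lately been constructed in \cite{AV26, DLF}.

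\subsection{}
In this paper we remove (a), (b) and (c). For every super Cartan datum and every root of $1$ we prove the following.
\begin{enumerate}
\item The homomorphisms $\Fr$ and $\Fr'$ exist, already over the cyclotomic integers, and both extend to the modified quantum covering groups (Theorems~\ref{th:Fr}, \ref{th:Fr'} and \ref{th:mod}). The case $\pi=1$ is Lusztig's conjecture.
\item If $\kk$ denotes the Hopf kernel of $\Fr$, then $\fR\cong\fRd\otimes\kk$ over every ground ring (Theorem~\ref{th:tensor}). In characteristic zero, $\kk=\kf$ if and only if (a) holds (Proposition~\ref{prop:sharp}). Thus (a) is exactly the range of validity of the tensor product theorem in its original form.
\item The Steinberg tensor product theorem holds for simple highest weight modules, over ground fields of any characteristic (Theorem~\ref{th:St}).
\end{enumerate}
As in \cite{CSW}, all odd simple roots are anisotropic; we prove nothing about isotropic ones.

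\subsection{}
The obstacle to defining $\Fr$ is that no presentation of $\fR$ is available in general. In \cite{Lu94, CSW} one analyzes simple modules of $\UR$, deduces the tensor product theorem, and obtains $\Fr$ last; condition (a) enters at each step. We argue in the opposite direction. A simple module of a Kac--Moody algebra can be pulled back through the Frobenius maps of rank one, and the resulting operators satisfy the commutation relations between the $E$'s and the $F$'s. Those relations alone determine the contravariant form. Hence simplicity forces the $F$'s to satisfy \emph{all} the relations of $\fR$, without our knowing what they are. This gives $\Fr$ first, and the other results follow.

Section~\ref{sec:binom} fixes the ground rings and the binomial identities. Section~\ref{sec:QCG} contains the key Proposition~\ref{prop:key} and the modules to which it is applied. The homomorphisms are constructed in Section~\ref{sec:Frob}. The kernel is studied in Section~\ref{sec:small}, and simple modules in Section~\ref{sec:St}.

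\section{Super Cartan data and binomials at roots of $1$}\label{sec:binom}

In this section we attach a dual datum to any super Cartan datum at a root of $1$, and compare the binomial coefficients of the two data.

\subsection{}
Let $(I,\cdot)$ be a Cartan datum. Thus $I$ is finite, $d_i=i\cdot i/2\in\Z_{>0}$, and $a_{ij}=i\cdot j/d_i\in-\N$ for $i\ne j$. A \emph{super Cartan datum} has in addition a parity $p:I\to\Z/2$, extended additively to $\Z[I]$, such that all $a_{ij}$ are even when $p(i)=1$. We allow $p=0$. The datum is \emph{bar-consistent} if $d_i\equiv p(i)\pmod2$ for all $i$; we do not assume this.

Put $\A=\Z[q^{\pm1},\pi]/(\pi^2-1)$ and $\Q(q)^\pi=\Q(q)[\pi]/(\pi^2-1)$. For $i\in I$ and $\mu,\nu\in\Z[I]$ set
\[
q_i=q^{d_i},\quad \pi_i=\pi^{p(i)},\quad t_i=\pi_iq_i^2,\quad
\chi(\mu,\nu)=\pi^{p(\mu)p(\nu)}q^{\mu\cdot\nu}.
\]
Then $\chi$ is a symmetric bicharacter, $\pi_i^{a_{ij}}=1$, and
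\begin{equation}\label{eq:cartan}
\chi(i,i)=t_i,\qquad \chi(i,j)^2=t_i^{a_{ij}}=t_j^{a_{ji}}.
\end{equation}
Write $(n)_t=(t^n-1)/(t-1)$, and let $(n)_t^!$ and $\binom nk_t$ be the corresponding factorials and Gaussian binomials. For $n\in\Z$ and $k\in\N$, the $(q,\pi)$-integers and binomials are
\begin{equation}\label{eq:gauss}
[n]_i=\frac{(\pi_iq_i)^n-q_i^{-n}}{\pi_iq_i-q_i^{-1}}=q_i^{1-n}(n)_{t_i},
\qquad \qb nk_i=q_i^{-k(n-k)}\binom nk_{t_i}.
\end{equation}

\subsection{}\label{ss:rings}
Fix positive integers $\ell_i$ $(i\in I)$ and an $\A$-algebra $\cO$ with the following property:
\begin{quote}
$\cO$ embeds in a product of fields of characteristic zero, in each of which $t_i$ has order exactly $\ell_i$, for every $i$.
\end{quote}
The letter $K$ denotes a field of characteristic zero which is an $\A$-algebra in which each $t_i$ has order $\ell_i$. The letter $R$ denotes an arbitrary commutative $\cO$-algebra.

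For any datum and any root of unity $\zeta$ we may take $\cO=\Z[\zeta]$, with $q=\zeta$ and $\pi=\pm1$. For $p=0$ and $\pi=1$ this is the setting of \cite[Chapter 35]{Lu94}. For a bar-consistent datum we may also take $\cO=\Z[\zeta]\otimes\Z[\sqrt\pi]$ with $q=\sqrt\pi\,\zeta$, since then $t_i=\zeta^{2d_i}$. This is the setting of \cite{CSW}, whose ring $R^\pi$ is an instance of our $R$.

\subsection{}
Define
\[
i\diamond j=\ell_i\ell_j\,(i\cdot j),\qquad p^\diamond(i)=\ell_i\,p(i),\qquad
\iota:\Z[I]\to\Z[I],\quad \iota(i)=\ell_i\,i.
\]
A superscript $\diamond$ marks objects attached to $(I,\diamond,p^\diamond)$. Thus
\[
a^\diamond_{ij}=a_{ij}\ell_j/\ell_i,\quad q_i^\diamond=q_i^{\ell_i^2},\quad
\pi_i^\diamond=\pi_i^{\ell_i^2},\quad \chi^\diamond(\mu,\nu)=\chi(\iota\mu,\iota\nu).
\]
In the setting of \cite{CSW} this is the dual datum used there.

\begin{lem}\label{lem:dual}
The triple $(I,\diamond,p^\diamond)$ is a super Cartan datum. In $\cO$ we have $t_i^\diamond=1$ and $\chi(\iota\mu,\nu)^2=1$ for all $\mu,\nu\in\Z[I]$.
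\end{lem}

\begin{proof}
By \eqref{eq:cartan}, $t_i^{a_{ij}\ell_j}=1$, so $a_{ij}^\diamond\in\Z$. If $p^\diamond(i)=1$, then $\ell_i$ is odd and $a_{ij}$ is even, so $a_{ij}^\diamond$ is even. Finally $t_i^\diamond=t_i^{\ell_i^2}=1$ and $\chi(\ell_ii,j)^2=t_i^{\ell_ia_{ij}}=1$.
\end{proof}

\subsection{}
If $t$ has order $\ell$ in a field, the $q$-Lucas theorem (equivalent to \cite[34.1.2]{Lu94}) states that
\begin{equation}\label{eq:lucas}
\binom{n_0+\ell n_1}{k_0+\ell k_1}_t=\binom{n_0}{k_0}_t\binom{n_1}{k_1}
\qquad(0\le n_0,k_0<\ell,\ n_1\in\Z,\ k_1\in\N).
\end{equation}
Hence \eqref{eq:lucas} holds in $\cO$ for $t=t_i$ and $\ell=\ell_i$. Put
\[
c_i(N,M,m;k)=\pi_i^{MN-\binom{k+1}2}\qb{N-M+m}{k}_i,\qquad \sigma_i=\pi_i^{\binom{\ell_i}2}.
\]
The next lemma extends \cite[Lemma 3.6]{CSW}.

\begin{lem}\label{lem:binom}
Let $\ell=\ell_i$. The following hold in $\cO$.
\begin{enumerate}
\item $\qb{\ell n}{k}_i=0$ if $\ell\nmid k$, and $\qb{\ell n}{\ell k}_i=\qb nk_i^\diamond$.
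\item $c_i(\ell N,\ell M,\ell m;\ell k)=\sigma_i^k\,c_i^\diamond(N,M,m;k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:gauss} and \eqref{eq:lucas}; both sides of the second identity equal $q_i^{-\ell^2k(n-k)}\binom nk$. Part (2) follows from (1) and the congruence $\binom{\ell k+1}2\equiv k\binom\ell2+\ell^2\binom{k+1}2\pmod 2$.
\end{proof}

\section{Quantum covering groups and premodules}\label{sec:QCG}

In this section we recall the algebras, and then give a criterion for a family of operators to satisfy the relations of the divided power form.

\subsection{}
In a $\Z[I]$-graded algebra containing an element $\theta_i$ of degree $i$, put $\ad(\theta_i)y=\theta_iy-\chi(i,|y|)\,y\theta_i$, where $|y|$ is the degree of $y$. Let $\ff$ be the $\Q(q)^\pi$-algebra generated by $\theta_i$ $(i\in I)$ subject to
\begin{equation}\label{eq:serre}
\ad(\theta_i)^{1-a_{ij}}\theta_j=0\qquad(i\ne j).
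\end{equation}
We use two normalizations of the divided powers:
\[
\theta_i^{(n)}=\theta_i^n/[n]_i^!,\qquad
\theta_i^{\{n\}}=\theta_i^n/(n)_{t_i}^!=q_i^{-\binom n2}\theta_i^{(n)}.
\]
The $q$-binomial theorem gives
\begin{equation}\label{eq:ad}
\frac{\ad(\theta_i)^ny}{(n)^!_{t_i}}=\sum_{k=0}^n(-1)^kt_i^{\binom k2}\chi(i,|y|)^k\,
\theta_i^{\{n-k\}}y\,\theta_i^{\{k\}}.
\end{equation}
For $y=\theta_j$ and $n=1-a_{ij}$ this equals
$q_i^{-\binom n2}\sum_k(-1)^k\pi_i^{kp(j)+\binom k2}\theta_i^{(n-k)}\theta_j\theta_i^{(k)}$.
So \eqref{eq:serre} is the usual super Serre relation.

Multiply tensors by the rule $(x\otimes x')(y\otimes y')=\chi(|x'|,|y|)\,xy\otimes x'y'$. By \eqref{eq:cartan}, the left side of \eqref{eq:serre} is primitive in the free algebra \cite[Lemma A.1]{AS00}. Hence there is a coassociative algebra homomorphism
\begin{equation}\label{eq:r}
r:\ff\to\ff\otimes\ff,\qquad r(\theta_i^{(n)})=\sum_{a+b=n}q_i^{ab}\,\theta_i^{(a)}\otimes\theta_i^{(b)}.
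\end{equation}

Let $\fA$ be the $\A$-subalgebra generated by the $\theta_i^{(n)}$, and put ${}_S\ff=S\otimes_\A\fA$ for an $\A$-algebra $S$. We use the following known fact.
\begin{enumerate}
\item[(F)] Each weight space $\fA_\nu$ is a free $\A$-module of finite rank.
\end{enumerate}
It follows from the canonical basis when $p=0$ \cite[Chapter 14]{Lu94} and for bar-consistent data \cite{CHW2}. For an arbitrary super Cartan datum it follows from the theorem of Kang, Kashiwara and Oh \cite{KKO14}, which identifies $\fA$ with the Grothendieck group of graded projective supermodules over the quiver Hecke superalgebras. The existence of $\Fr$ and $\Fr'$ over $K$ will not depend on (F).

The generators of $\ff^\diamond$ are denoted by $\vartheta_i$.

\subsection{}\label{ss:U}
Fix a root datum $(Y,X)$ of type $(I,\cdot)$ with linearly independent simple roots $i'\in X$. The dual root datum has weight lattice $X^\diamond=\{\la\in X\mid\ang{i,\la}\in\ell_i\Z\ \forall i\}$, simple roots $\ell_ii'$ and simple coroots $\ang{i,\cdot}/\ell_i$.

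The modified quantum covering group $\UR$ is generated by orthogonal idempotents $\one_\la$ $(\la\in X)$ and elements $x^\pm\one_\la$ $(x\in\fR)$. The defining relations say that $x\mapsto x^\pm$ is linear and multiplicative, that $x^\pm$ shifts weights by $\pm|x|$, and that $E_i^{(n)}=(\theta_i^{(n)})^+$ and $F_i^{(n)}=(\theta_i^{(n)})^-$ satisfy
\begin{align}
E_i^{(N)}F_j^{(M)}&=\pi^{MNp(i)p(j)}F_j^{(M)}E_i^{(N)}\qquad(i\ne j),\label{eq:EFa}\\
E_i^{(N)}F_i^{(M)}&=\sum_{k=0}^{\min(M,N)}c_i(N,M,m;k)\,F_i^{(M-k)}E_i^{(N-k)}\label{eq:EFb}
\end{align}
on $\one_\la$, with $m=\ang{i,\la}$. If all $[n]_i$ $(n\ge1)$ are invertible, \eqref{eq:EFa} and \eqref{eq:EFb} follow by induction from the case $M=N=1$, which reads
\begin{equation}\label{eq:EF1}
E_iF_j-\pi^{p(i)p(j)}F_jE_i=\delta_{ij}[m]_i .
\end{equation}
We recall two standard properties of $\UR$.
\begin{enumerate}
\item[(U1)] The maps $x\otimes y\mapsto x^-y^+\one_\la$ and $x\otimes y\mapsto x^+y^-\one_\la$ are isomorphisms $\fR\otimes\fR\to\UR\one_\la$.
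\item[(U2)] A tensor product of weight supermodules is a module. If $r(x)=\sum x_1\otimes x_2$, then $x^+$ and $x^-$ act on it by
\[
\sum(x_1^+\otimes1)(\tilde J_{|x_2|}\tilde K_{|x_2|}\otimes x_2^+)
\quad\text{and}\quad
\sum(1\otimes x_1^-)(x_2^-\otimes\tilde K_{-|x_2|}).
\]
Here $\tilde K_i$ and $\tilde J_i$ act in weight $\la$ by $q_i^{\ang{i,\la}}$ and $\pi_i^{\ang{i,\la}}$.
\end{enumerate}
See \cite[3.1.5, 23.2, 31.1.3]{Lu94}, \cite[\S2]{CHW1} and \cite[Lemma 3.2]{CSW}. With this definition of $\tilde J_i$, their proofs make no use of bar-consistency; the triangular decomposition for general data is in \cite{KKO14}. These two properties are not needed for the results on $\fR$.

\subsection{}
Let $S$ be a commutative $\A$-algebra and $\la\in\Z^I$. A \emph{premodule} of highest weight $\la$ is an $\N[I]$-graded $S$-module $V$ with operators $F_i^{(n)}$ of degree $ni$ and $E_i^{(n)}$ of degree $-ni$, equal to the identity for $n=0$, which satisfy \eqref{eq:EFa} and \eqref{eq:EFb} on $V_\nu$ with
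\[
m=\la_i-\sum_ja_{ij}\nu_j .
\]
No relation is imposed among the $F$'s, or among the $E$'s. We call $V$ \emph{nondegenerate} if no nonzero vector of nonzero degree is killed by all $E_i^{(n)}$ with $n\ge1$.

Let $\cF$ be the free $\A$-algebra on symbols $\theta_i^{(n)}$ $(i\in I,\ n\ge1)$, and let $\cJ$ be the kernel of $\cF\to\fA$. An element $x\in\cF$ acts on a premodule in two ways, by $x^+$ through the $E$'s and by $x^-$ through the $F$'s.

\begin{prop}\label{prop:key}
If $V$ is a nondegenerate premodule, then $y^-V_0=0$ for all $y\in\cJ$.
\end{prop}

\begin{proof}
Let $x,y\in\cF_\nu$ be words. Use \eqref{eq:EFa} and \eqref{eq:EFb}, in some fixed order, to move the $E$'s in $x^+y^-$ to the right. In degree $0$ every resulting term containing an $E$ vanishes, and the other terms are scalars. We obtain $s(x,y)\in\A$ such that
\begin{equation}\label{eq:s}
x^+y^-v=s(x,y)\,v\qquad(v\in V_0)
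\end{equation}
in \emph{every} premodule of highest weight $\la$, over every $S$. Extend $s$ bilinearly.

One such premodule is the Verma module $\ff$ over $\Q(q)^\pi$. Explicitly, $F_i$ is left multiplication by $\theta_i$. For $y\in\ff_{\nu+i}$, let $\theta_i\otimes{}_ir(y)$ and $r_i(y)\otimes\theta_i$ be the components of $r(y)$ of bidegrees $(i,\nu)$ and $(\nu,i)$, and put
\[
E_iy=\frac{(\pi_iq_i)^{\la_i}q^{-i\cdot\nu}\,{}_ir(y)-q_i^{-\la_i}\pi^{p(i)p(\nu)}\,r_i(y)}{\pi_iq_i-q_i^{-1}} .
\]
Relation \eqref{eq:EF1} follows from $\pi_i^{a_{ij}}=1$ and the formulas
\[
{}_ir(\theta_jy)=\delta_{ij}y+\chi(i,j)\theta_j\,{}_ir(y),\qquad
r_i(\theta_jy)=\delta_{ij}\chi(i,|y|)y+\theta_jr_i(y).
\]
In this premodule $y^-1=0$ for $y\in\cJ$. Since $\A$ embeds in $\Q(q)^\pi$, \eqref{eq:s} gives $s(x,y)=0$ for all $x\in\cF_\nu$ and $y\in\cJ_\nu$.

Now let $V$ be nondegenerate, $v\in V_0$ and $y\in\cJ_\nu$. If $y^-v\ne0$, repeated use of nondegeneracy gives a word $x\in\cF_\nu$ with $x^+y^-v\ne0$. This contradicts \eqref{eq:s}.
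\end{proof}

\subsection{}
Because premodules involve so few relations, they can be pulled back before $\Fr$ is known to exist. The sign $\sigma_i$ below is the one found in \cite[Theorem 4.8]{CSW}.

\begin{lem}\label{lem:inflate}
Let $V$ be a premodule over $R$ for the datum $(I,\diamond)$, of highest weight $\la$, with operators $\mathsf E_i^{(n)},\mathsf F_i^{(n)}$. Place $V_\nu$ in degree $\iota\nu$, and put
\[
E_i^{(n\ell_i)}=\sigma_i^n\,\mathsf E_i^{(n)},\qquad F_i^{(n\ell_i)}=\mathsf F_i^{(n)},\qquad
E_i^{(n)}=F_i^{(n)}=0\ \text{ if }\ell_i\nmid n.
\]
Then $V$ becomes a premodule for $(I,\cdot)$ of highest weight $(\ell_i\la_i)_{i\in I}$. It is nondegenerate if the original one is.
\end{lem}

\begin{proof}
Relation \eqref{eq:EFa} holds because $p^\diamond(i)=\ell_ip(i)$. Consider \eqref{eq:EFb} in degree $\iota\nu$, where $m=\ell_i(\la_i-\sum_ja^\diamond_{ij}\nu_j)$. The $k$-th term on the right vanishes unless $M\equiv N\equiv k\pmod{\ell_i}$. In that case $\ell_i$ divides $N-M+m$, so by Lemma~\ref{lem:binom}(1) the term vanishes unless $\ell_i\mid k$. Thus both sides are zero unless $\ell_i$ divides $M$ and $N$. When it does, Lemma~\ref{lem:binom}(2) shows that \eqref{eq:EFb} is $\sigma_i^{N/\ell_i}$ times the corresponding relation for $(I,\diamond)$. The last assertion is clear.
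\end{proof}

\subsection{}
We now construct premodules for $(I,\diamond)$ over $K$. Let $B$ be the $K$-algebra generated by $\vartheta_i$ $(i\in I)$ subject to the relations \eqref{eq:serre} for $(I,\diamond)$. Since $[n]_i^\diamond=(q_i^\diamond)^{1-n}n$ is invertible in $K$ for $n\ge1$, the elements $\vartheta_i^{(n)}\in B$ are defined.

The next lemma is proved by twisting with signs, in the spirit of \cite[33.2]{Lu94} and \cite{CFLW}. We twist by a bicharacter, for which odd cycles are no obstacle.

\begin{lem}\label{lem:twist}
For each $\la\in\N^I$ there is a nondegenerate premodule $V$ over $K$ for $(I,\diamond)$, of highest weight $\la$, such that the $\mathsf F_i^{(n)}$ come from an action of $B$, and such that $x\mapsto x\eta$ is injective on $B_\nu$ whenever $\nu_i\le\la_i$ for all $i$. Here $\eta$ spans $V_0$.
\end{lem}

\begin{proof}
All notation in this proof refers to $(I,\diamond)$, and we omit the superscript. By Lemma~\ref{lem:dual}, $\chi(i,i)=1$ and $\chi(i,j)=\pm1$. Order $I$, and let $\beta$ be the bicharacter with $\beta(i,j)=\chi(i,j)$ for $i>j$ and $\beta(i,j)=1$ for $i\le j$. Then $\beta^2=1$ and $\beta(\mu,\nu)\beta(\nu,\mu)=\chi(\mu,\nu)$.

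Let $\mathfrak g$ be the Kac--Moody algebra of $(a_{ij})$ over $K$, with Chevalley generators $e_i,f_i$, and let $\mathfrak n$ be generated by the $f_i$. Let $V$ be the simple $\mathfrak g$-module with highest weight vector $\eta$ such that $[e_i,f_i]\eta=\la_i\eta$, graded by $\N[I]$. By \cite[Theorem 9.11, Corollary 10.4]{Kac90}, $U(\mathfrak n)$ is presented by the Serre relations, and the annihilator of $\eta$ in $U(\mathfrak n)$ is $\sum_iU(\mathfrak n)f_i^{\la_i+1}$.

Give $U(\mathfrak n)$ the product $x*y=\beta(|x|,|y|)xy$. Then
\[
x*y-\chi(|x|,|y|)\,y*x=\beta(|x|,|y|)(xy-yx),
\]
so $\vartheta_i\mapsto f_i$ identifies $B$ with $(U(\mathfrak n),*)$. It acts on $V$ by $x*v=\beta(|x|,\nu)xv$ for $v\in V_\nu$, and the injectivity assertion follows. Define
\[
\mathsf F_j=\beta(j,\nu)f_j\ \text{ on }V_\nu,\qquad
\mathsf E_i=\gamma_i(\nu)e_i\ \text{ on }V_{\nu+i},
\]
where $\gamma_i(\nu)=q_i^{1-\la_i}\pi^{p(i)p(\nu)}\beta(\nu,i)$. On $V_\nu$ we have
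\[
\mathsf E_i\mathsf F_j=\gamma_i(\nu+j-i)\beta(j,\nu)\,e_if_j,\qquad
\mathsf F_j\mathsf E_i=\gamma_i(\nu-i)\beta(j,\nu-i)\,f_je_i .
\]
The ratio of the two scalars is $\pi^{p(i)p(j)}$. For $i=j$ the first scalar is
$q_i^{1-\la_i}\pi^{p(i)p(\nu)}\chi(i,\nu)=q_i^{1-m}$. Since $[e_i,f_i]=m$ on $V_\nu$ and $[m]_i=q_i^{1-m}m$, we obtain \eqref{eq:EF1}. The divided powers of $\mathsf E_i$ and $\mathsf F_i$ therefore make $V$ a premodule. It is nondegenerate because $V$ is a simple $\mathfrak g$-module.
\end{proof}

\section{The Frobenius--Lusztig homomorphism and its splitting}\label{sec:Frob}

In this section we construct the maps \eqref{eq:main} and extend them to the modified algebras. The super Cartan datum is arbitrary, and $R$ is as in \S\ref{ss:rings}.

\subsection{}
The first theorem removes all the hypotheses from \cite[35.1.7]{Lu94} and \cite[Theorem 4.7]{CSW}.

\begin{thm}\label{th:Fr}
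There is a unique $R$-superalgebra homomorphism $\Fr:\fR\to\fRd$ with
\[
\Fr(\theta_i^{(n)})=\begin{cases}\vartheta_i^{(n/\ell_i)}&\text{if }\ell_i\mid n,\\0&\text{otherwise}.\end{cases}
\]
It satisfies $(\Fr\otimes\Fr)\circ r=r^\diamond\circ\Fr$.
\end{thm}

We first work over $K$. Part (2) below extends \cite[33.2.2]{Lu94} and \cite[Proposition 3.5]{CSW}.

\begin{prop}\label{prop:field}
\begin{enumerate}
\item The formulas of Theorem~\ref{th:Fr} define an algebra homomorphism $\fK\to B$.
\item The map $B\to\fKd$, $\vartheta_i\mapsto\vartheta_i$, is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The formulas define an $\A$-algebra homomorphism $\phi:\cF\to B$, and we must show that $\phi(\cJ)=0$. The map $\phi$ vanishes in degrees outside $\iota\N[I]$, so let $y\in\cJ_{\iota\nu}$. Take $V$ as in Lemma~\ref{lem:twist}, with $\la_i\ge\nu_i$ for all $i$. By Lemma~\ref{lem:inflate}, $V$ is a nondegenerate premodule for $(I,\cdot)$, on which $y^-$ acts as $\phi(y)$. Proposition~\ref{prop:key} gives $\phi(y)\eta=0$. Hence $\phi(y)=0$.

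(2) The map exists because the Serre relations hold in ${}_\A\ff^\diamond$. Apply (1) to the datum $(I,\diamond)$. Since $t_i^\diamond=1$, this datum is its own dual, and we get a homomorphism $\fKd\to B$ fixing every $\vartheta_i^{(n)}$. It is the required inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Fr}]
Uniqueness is clear, and by base change we may take $R=\cO$. By (F), the algebra ${}_\cO\ff^\diamond$ embeds in the product of the algebras $\fKd$, where $K$ runs over the fields of \S\ref{ss:rings}. By Proposition~\ref{prop:field}, the homomorphism $\cF\to{}_\cO\ff^\diamond$ given by the formulas kills $\cJ$. This defines $\Fr$. It preserves parity because $p\circ\iota=p^\diamond$.

Since $\chi^\diamond=\chi\circ(\iota\times\iota)$, the map $\Fr\otimes\Fr$ is an algebra homomorphism. So the last identity can be checked on the $\theta_i^{(n)}$, where it follows from \eqref{eq:r} and $q_i^\diamond=q_i^{\ell_i^2}$.
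\end{proof}

\subsection{}
Next we remove the hypotheses from \cite[35.1.8]{Lu94} and \cite[Theorem 4.1]{CSW}. The new input is Proposition~\ref{prop:field}(2). The verification of the Serre relations is a generating function form of the calculation in those references.

\begin{thm}\label{th:Fr'}
There is a unique $R$-superalgebra homomorphism $\Fr':\fRd\to\fR$ with $\Fr'(\vartheta_i^{(n)})=\theta_i^{(n\ell_i)}$. It satisfies $\Fr\circ\Fr'=\mathrm{id}$.
\end{thm}

For homogeneous $y\in\fR$ put
\begin{equation}\label{eq:D}
D_iy=\theta_i^{(\ell_i)}y-\chi(\ell_ii,|y|)\,y\,\theta_i^{(\ell_i)} .
\end{equation}

\begin{proof}
As before, (F) reduces the existence to the case $R=K$. By Lemma~\ref{lem:binom}(1), $(\theta_i^{(\ell_i)})^n=([n]_i^\diamond)^!\,\theta_i^{(n\ell_i)}$. So by Proposition~\ref{prop:field}(2) it suffices to prove that
\begin{equation}\label{eq:goal}
D_i^{\,1-a_{ij}^\diamond}\,\theta_j^{(\ell_j)}=0\qquad(i\ne j).
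\end{equation}

In $\ff[[z]]$ put $e(z)=\sum_n\theta_i^{\{n\}}z^n$. Its inverse is $\sum_k(-1)^kt_i^{\binom k2}\theta_i^{\{k\}}z^k$. For homogeneous $y$ set
\[
c_y=\chi(i,|y|),\qquad P_y(z)=e(z)\,y\,e(c_yz)^{-1}.
\]
The coefficient of $z^n$ in $P_y$ is \eqref{eq:ad}, so $P_{\theta_j}$ is a polynomial of degree at most $-a_{ij}$. Moreover $P_{yy'}(z)=P_y(z)P_{y'}(c_yz)$. From now on let $y=\theta_j^{(\ell_j)}$ and $c=c_y$. Then $P_y$ has degree at most $-a_{ij}\ell_j$. All these series have coefficients in $\fA$, so we may pass to $\fK$.

Write $\ell=\ell_i$ and $\xi=\theta_i^{\{\ell\}}$. By \eqref{eq:lucas},
\[
e(z)=e_0(z)\exp(\xi z^\ell),\qquad e_0(z)=\sum_{n<\ell}\theta_i^{\{n\}}z^n .
\]
Therefore
\[
e_0(z)\,Q(z)=P_y(z)\,e_0(cz),\qquad\text{where } Q(z)=\exp(\xi z^\ell)\,y\,\exp(-c^\ell\xi z^\ell).
\]
Put $n=1-a_{ij}^\diamond$, so that $\ell n=\ell-a_{ij}\ell_j$. The right side has degree less than $\ell n$. Since $Q$ is a series in $z^\ell$ and $\deg e_0<\ell$, the coefficient of $z^{\ell n}$ on the left is that of $Q$. As $\chi(\ell i,\ell i)=1$, this coefficient is $q_i^{-n\binom\ell2}D_i^ny/n!$. This proves \eqref{eq:goal}. The remaining assertions are checked on generators.
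\end{proof}

\subsection{}
We pass to the modified algebras. The map $\Fr$ below generalizes \cite[35.1.9]{Lu94} and \cite[Theorem 4.8]{CSW}, and $\Fr'$ generalizes McGerty's contracting homomorphism \cite[\S3]{McG2}.

\begin{thm}\label{th:mod}
There are unique $R$-superalgebra homomorphisms $\Fr:\UR\to\URd$ and $\Fr':\URd\to\UR$ such that, for $\la\in X^\diamond$ and $n\in\N$,
\begin{align*}
\Fr(E_i^{(n\ell_i)}\one_\la)&=\sigma_i^nE_i^{(n)}\one_\la, &
\Fr(F_i^{(n\ell_i)}\one_\la)&=F_i^{(n)}\one_\la,\\
\Fr'(E_i^{(n)}\one_\la)&=\sigma_i^nE_i^{(n\ell_i)}\one_\la, &
\Fr'(F_i^{(n)}\one_\la)&=F_i^{(n\ell_i)}\one_\la,
\end{align*}
and such that $\Fr$ kills $E_i^{(n)}\one_\la$ and $F_i^{(n)}\one_\la$ if $\ell_i\nmid n$ or $\la\notin X^\diamond$. We have $\Fr\circ\Fr'=\mathrm{id}$.
\end{thm}

\begin{proof}
Let $\psi$ be the automorphism of $\fRd$ with $\psi(\vartheta_i^{(n)})=\sigma_i^n\vartheta_i^{(n)}$. For $\la\in X^\diamond$ send $x^-\one_\la$ to $\Fr(x)^-\one_\la$ and $x^+\one_\la$ to $(\psi\Fr(x))^+\one_\la$. For $\la\notin X^\diamond$ send both to $0$. If $\Fr(x)\neq0$ for a homogeneous $x$, then $x^\pm$ shifts weights by an element of $X^\diamond$. So by Theorem~\ref{th:Fr} only \eqref{eq:EFa} and \eqref{eq:EFb} remain to be checked, and this is the computation in Lemma~\ref{lem:inflate}.

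For $\Fr'$ use Theorem~\ref{th:Fr'} in the same way. If $\ell_i$ divides $M$, $N$ and $m$, then the terms of \eqref{eq:EFb} with $\ell_i\nmid k$ vanish by Lemma~\ref{lem:binom}(1). The other terms give the relation for $(I,\diamond)$ by Lemma~\ref{lem:binom}(2).
\end{proof}

\section{Small quantum covering groups}\label{sec:small}

In this section we define the Frobenius kernel, prove the tensor product decomposition of $\fR$, and compare the kernel with the algebra $\kf$ of \cite{Lu94, CSW}. From now on $\fRd$ is graded by $|\vartheta_i|=\ell_ii$, so that $\Fr$ and $\Fr'$ preserve degrees.

\subsection{}
Consider the algebra homomorphisms
\[
\delta=(1\otimes\Fr)r:\fR\to\fR\otimes\fRd,\qquad
\delta'=(\Fr\otimes1)r:\fR\to\fRd\otimes\fR.
\]
By Theorem~\ref{th:Fr} they are coactions. The \emph{Frobenius kernel} is the graded subalgebra
\[
\kk={}_R\kk=\{y\in\fR\mid\delta(y)=y\otimes1\}.
\]

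\begin{lem}\label{lem:coact}
\begin{enumerate}
\item $\kk=\{y\in\fR\mid\delta'(y)=1\otimes y\}$.
\item $\delta\,\Fr'=(\Fr'\otimes1)r^\diamond$ and $\delta'\,\Fr'=(1\otimes\Fr')r^\diamond$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\tau:\fR\otimes\fRd\to\fRd\otimes\fR$ by $\tau(y\otimes x)=\chi(|y|,|x|)\,x\otimes y$. It is an algebra isomorphism, because $\chi(\iota\mu,\nu)^2=1$. We have
\[
\delta(\theta_i^{(n)})=\sum_{a+\ell_ib=n}q_i^{a\ell_ib}\,\theta_i^{(a)}\otimes\vartheta_i^{(b)} .
\]
Since $t_i^{\ell_i}=1$, the homomorphisms $\tau\delta$ and $\delta'$ agree on generators. This gives (1). If $\ell_i\mid n$, then $\ell_i\mid a$ in every term of the sum, which gives (2) on generators.
\end{proof}

The next theorem replaces \cite[35.4.2, 35.4.4]{Lu94} and \cite[Theorem 4.5, Proposition 4.6]{CSW}. The proof of (1) is the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Sw69}, in a graded form.

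\begin{thm}\label{th:tensor}
\begin{enumerate}
\item The following maps are isomorphisms of $R$-modules:
\[
\kk\otimes_R\fRd\to\fR,\quad y\otimes x\mapsto y\,\Fr'(x);\qquad
\fRd\otimes_R\kk\to\fR,\quad x\otimes y\mapsto\Fr'(x)\,y .
\]
\item The kernel $\kk$ is a direct summand of $\fR$. We have ${}_R\kk=R\otimes_\cO{}_\cO\kk$ and $r(\kk)\subset\kk\otimes\kk$.
\item The kernel $\kk$ maps isomorphically onto $\fR\big/\sum_{i}\sum_{n\ge\ell_i}\fR\,\theta_i^{(n)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We treat the first map, which we call $\mu$; the second is handled in the same way with $\delta'$. Let $\delta_\nu$ be the component of $\delta$ in $\fR\otimes\fRd_\nu$. By (F), $\kk\otimes\fRd_\nu$ is a submodule of $\fR\otimes\fRd_\nu$, and it is the common kernel of the maps $\delta_\kappa\otimes1$ with $\kappa\ne0$. By Lemma~\ref{lem:coact}(2), for $w\in\kk\otimes\fRd_\nu$ we have
\begin{equation}\label{eq:lead}
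\delta(\mu(w))=w+(\text{terms whose second factor has smaller height than }\nu).
\end{equation}
Looking at terms of greatest height, we see that $\mu$ is injective.

For $0\ne u\in\fR$, let $d$ be the greatest height of a $\nu$ with $\delta_\nu(u)\ne0$. If $d=0$, then $u\in\kk$. Otherwise let $\nu$ have height $d$. For $\kappa\neq0$, coassociativity expresses $(\delta_\kappa\otimes1)\delta_\nu(u)$ in terms of $\delta_{\kappa+\nu}(u)$, which is zero. Hence $\delta_\nu(u)\in\kk\otimes\fRd_\nu$. By \eqref{eq:lead}, subtracting $\sum_\nu\mu(\delta_\nu(u))$ from $u$, with the sum over all $\nu$ of height $d$, lowers $d$. So $\mu$ is surjective by induction.

(2) Let $\fRd_+$ be the part of positive degree. By (1),
\begin{equation}\label{eq:split}
\fR=\kk\oplus\fR\,\Fr'(\fRd_+)=\kk\oplus\Fr'(\fRd_+)\,\fR .
\end{equation}
Thus $R\otimes{}_\cO\kk$ is a submodule of ${}_R\kk$, and it equals ${}_R\kk$ because (1) holds for both. For $y\in\kk$ we have $(1\otimes\delta)r(y)=(r\otimes1)\delta(y)=r(y)\otimes1$, so $r(y)\in\fR\otimes\kk$. Likewise $r(y)\in\kk\otimes\fR$. As $\kk$ is a direct summand, $r(y)\in\kk\otimes\kk$.

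(3) For $0\le a<\ell_i$, \eqref{eq:lucas} shows that $\theta_i^{(a+\ell_ib)}$ is a unit multiple of $\theta_i^{(a)}\theta_i^{(\ell_ib)}$. So the left ideal in (3) is $\fR\,\Fr'(\fRd_+)$, and \eqref{eq:split} applies.
\end{proof}

\subsection{}
Let $R=K$, and let $\kf\subset\fK$ be the subalgebra generated by the $\theta_j$ with $\ell_j\ge2$. Recall the operators $D_i$ from \eqref{eq:D}.

\begin{prop}\label{prop:sharp}
The algebra $\kk$ is generated by the elements $D_{i_1}\cdots D_{i_s}\theta_j$ with $s\ge0$ and $\ell_j\ge2$. Moreover, the following are equivalent:
\begin{enumerate}
\item condition {\rm(a)} of \S\ref{ss:hyp} holds;
\item $\kk=\kf$;
\item the map $\fKd\otimes\kf\to\fK$, $x\otimes y\mapsto\Fr'(x)y$, is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $\theta_j\in\kk$ if $\ell_j\ge2$. Since $\delta(\theta_i^{(\ell_i)})=\theta_i^{(\ell_i)}\otimes1+1\otimes\vartheta_i$, each $D_i$ preserves $\kk$. So the listed elements generate a subalgebra $\kk'\subset\kk$, which is stable under the skew derivations $D_i$. Hence $\kk'\,\Fr'(\fKd)$ is stable under left multiplication by the $\theta_i^{(\ell_i)}$ and by the $\theta_j$ with $\ell_j\ge2$. These elements generate $\fK$, by \eqref{eq:lucas}. Thus $\kk'\,\Fr'(\fKd)=\fK$, and $\kk'=\kk$ by Theorem~\ref{th:tensor}(1). The same theorem shows that (2) and (3) are equivalent.

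Assume (a), and let $\ell_j\ge2$. We have $D_j\theta_j=0$. For $i\ne j$, the right side of \eqref{eq:ad} vanishes for $y=\theta_j$ and $n=\ell_i$. As $(-1)^{\ell_i}t_i^{\binom{\ell_i}2}=-1$, its two extreme terms add up to a nonzero multiple of $D_i\theta_j$. The other terms lie in $\kf$. So $\kf$ is stable under all $D_i$, and $\kf=\kk$.

If (a) fails, choose $i\ne j$ with $\ell_j\ge2$ and $\ell_i\le-a_{ij}$. No Serre relation contributes to the degree $\ell_ii+j$. So the elements $\theta_i^{(a)}\theta_j\theta_i^{(b)}$ with $a+b=\ell_i$ form a basis of $\fA$, and hence of $\fK$, in that degree. The part of $\kf$ in that degree lies in the span of those with $a,b<\ell_i$. Therefore $D_i\theta_j\in\kk\setminus\kf$.
\end{proof}

\begin{rem}
By (F) and Proposition~\ref{prop:field}(2) at $q=\pi=1$, the character of $\ff$ is that of the enveloping algebra of half the Kac--Moody algebra. Theorem~\ref{th:tensor} gives $\operatorname{ch}\kk=\operatorname{ch}\ff/\operatorname{ch}\ff^\diamond$. In finite type the dual roots are the $\ell_\alpha\alpha$, where $\ell_{w(i)}=\ell_i$ for $w$ in the Weyl group, so $\dim\kk=\prod_{\alpha>0}\ell_\alpha$. For $\mathfrak{osp}(1|2n)$ in the setting of \cite[\S5]{CSW}, this is $\ell^{n^2}/\gcd(2,\ell)^{n^2-n}$ for every $\ell$. When $\ell=2$ and $n\ge2$, condition (a) fails, and $\dim\kk=2^n$ while $\dim\kf=2$.
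\end{rem}

\subsection{}
Let $M$ be a weight supermodule of $\UR$, and let $N$ be the pullback by $\Fr$ of a weight supermodule of $\URd$. Let $v\in M$ and $w\in N$ be homogeneous. In (U2), all terms of a given bidegree in $r(x)$ acquire the same unit when applied to $v\otimes w$. So the two descriptions of $\kk$ give
\begin{equation}\label{eq:kact}
y^+(v\otimes w)=y^+v\otimes w,\qquad y^-(v\otimes w)=y^-v\otimes\tilde K_{-|y|}w\qquad(y\in\kk).
\end{equation}

Define the \emph{modified small quantum covering group} $\dot{\mathfrak u}\subset\UR$ to be the span of the elements $x^-y^+\one_\la$ with $x,y\in\kk$ and $\la\in X$.

\begin{prop}\label{prop:small}
The submodule $\dot{\mathfrak u}$ is a subalgebra. It is also spanned by the elements $x^+y^-\one_\la$ with $x,y\in\kk$.
\end{prop}

\begin{proof}
Take $M=\UR$ and $N=\URd\one_0$. The elements $u\in\UR$ such that $u(v\otimes\one_0)=uv\otimes\one_0$ for all $v\in M$ form a subalgebra $\mathfrak u'$. By \eqref{eq:kact} it contains $\dot{\mathfrak u}$.

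Conversely, let $u=\sum x^-y^+\one_\la\in\mathfrak u'$. By (U2), $u(\one_\la\otimes\one_0)$ is the sum of the terms
\[
x_2^-y_1^+\one_\la\otimes\Fr(x_1)^-\Fr(y_2)^+\one_0,
\]
each multiplied by a unit depending only on $\la$ and the four degrees. By (U1) for both algebras, the components with $(|x_1|,|y_2|)\ne(0,0)$ vanish. Those with $|x_1|=0$ show that $\sum x\otimes y\in\fR\otimes\kk$, and those with $|y_2|=0$ show that $\sum x\otimes y\in\kk\otimes\fR$. Hence $u\in\dot{\mathfrak u}$, and $\dot{\mathfrak u}=\mathfrak u'$. The same argument applies with the factors in the other order.
\end{proof}

Over $K$ and under (a), Proposition~\ref{prop:sharp} shows that $\dot{\mathfrak u}$ is the algebra defined in \cite[\S5.1]{CSW}.

\section{The Steinberg tensor product theorem}\label{sec:St}

In this section $R$ is a field, of any characteristic. We factor the simple highest weight modules, following the pattern of Lusztig's theorem in finite type \cite[Theorem 7.4]{Lu89}.

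\subsection{}
Let $L(\la)$ be the simple $\UR$-module with highest weight $\la\in X$ and even highest weight vector $\eta$. Define $L^\diamond(\mu)$ similarly for $\URd$ and $\mu\in X^\diamond$. By (U1) and simplicity, for every nonzero $v\in L(\la)$ of weight $\la-\nu$ there is an $x\in\fR_\nu$ with $x^+v=\eta$. Call $\la$ \emph{restricted} if $0\le\ang{i,\la}<\ell_i$ for all $i$.

\begin{lem}\label{lem:curtis}
Let $\la$ be restricted. Then $L(\la)=\kk^-\eta$, and for every nonzero $v$ of weight $\la-\nu$ there is a $y\in\kk_\nu$ with $y^+v=\eta$. In particular $L(\la)$ is a simple $\dot{\mathfrak u}$-module.
\end{lem}

\begin{proof}
For $n\ge\ell_i$, \eqref{eq:EFb} gives $E_i^{(n)}F_i^{(n)}\eta=\pm\qb{\ang{i,\la}}{n}_i\eta=0$. Hence $F_i^{(n)}\eta=0$, and $\la-ni'$ is not a weight of $L(\la)$. The first decomposition in \eqref{eq:split} now gives $L(\la)=\kk^-\eta$.

Choose $x\in\fR_\nu$ with $x^+v=\eta$. By the second decomposition in \eqref{eq:split}, $x$ is the sum of some $y\in\kk_\nu$ and of homogeneous terms $\theta_i^{(n\ell_i)}x'$ with $n\ge1$. Each $x'^+v$ has weight $\la-n\ell_ii'$, so it is zero. Thus $y^+v=\eta$.
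\end{proof}

\begin{thm}\label{th:St}
If $\la\in X$ is restricted and $\mu\in X^\diamond$, then
\[
L(\la+\mu)\cong L(\la)\otimes\Fr^*L^\diamond(\mu).
\]
\end{thm}

\begin{proof}
Put $N=\Fr^*L^\diamond(\mu)$ and $T=L(\la)\otimes N$. The module $T$ has highest weight $\la+\mu$, so it suffices to show that it is simple. Let $W\subset T$ be a nonzero submodule.

Choose a nonzero weight vector $u=\sum_sv_s\otimes w_s\in W$, where the $v_s$ are nonzero weight vectors and the $w_s$ are linearly independent weight vectors. We may assume that $v_1$ has weight $\la-\nu$ with $\nu$ of greatest height. Take $y\in\kk_\nu$ with $y^+v_1=\eta$. Every $y^+v_s$ is a multiple of $\eta$. So \eqref{eq:kact} gives $y^+u=\eta\otimes w$ for a nonzero weight vector $w$.

Apply $F_i^{(n\ell_i)}$ to $\eta\otimes w$ using (U2). A term $F_i^{(a)}\eta\otimes F_i^{(b)}w$ with $a+b=n\ell_i$ vanishes unless $a<\ell_i$ and $\ell_i\mid b$, that is, unless $a=0$. Thus $F_i^{(n\ell_i)}$ acts on $\eta\otimes N$ through the second factor. So does $E_i^{(n\ell_i)}$, up to a unit. Since $L^\diamond(\mu)$ is simple, $W$ contains $\eta\otimes N$. By \eqref{eq:kact} and Lemma~\ref{lem:curtis}, $W$ then contains $\kk^-\eta\otimes N=T$.
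\end{proof}

If the root datum is simply connected, every weight has the form $\la+\mu$ with $\la$ restricted and $\mu\in X^\diamond$. The theorem then applies to all simple highest weight modules, integrable or not.

\end{document}
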